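\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{The Soft Modes Created by Physical Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Electrical, flow and elastic networks can learn tasks through local rules. Simulations and perturbative arguments indicate that training with weak inputs softens the low modes of the physical Hessian $H$, aligns them with the task, and lowers the dimension of the response. Here we prove these effects for the complete learning dynamics and find their size. The main tool is a Liouville theorem: in any network of linear resistors or springs, gradient ascent on a response preserves the measure $(\det H)^2\,dw$ on the weights. It follows that, for almost every initial condition from which a task with input amplitude $\ep$ is learned, (a) exactly one eigenvalue becomes of order $\ep$ while the others stay bounded away from zero, (b) the susceptibility grows as $1/\ep$ and the effective dimension comes within $O(\ep^2)$ of its least possible value, and (c) the soft mode carries the learned response up to $O(\ep)$. In fully connected node networks the same holds for every initial Hessian. If elements break when their weights reach zero, $n_T$ tasks are learned in discrete steps as $\ep\to0$. There are then at most $n_T$ soft modes and, for generic targets, exactly $n_T$ once the error vanishes.
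\end{abstract}

\maketitle

\section{Introduction}

Many physical networks adapt to what is asked of them. Proteins evolve allosteric responses, and laboratory networks of resistors can be trained to compute~\cite{review,dillavou}. Engineered networks can use local rules such as Equilibrium Propagation~\cite{ep} and Coupled Learning~\cite{cl}, in which each element adjusts its weight using only the signals it feels. The same weights determine how the network responds to every other force. Learning therefore has side effects that can be measured without knowing the task.

The best known of these is the appearance of soft modes. Models of allosteric proteins develop a low-energy mode that carries their function~\cite{tlusty,yan}, and tuned flow networks break into sectors of nearly uniform pressure~\cite{rocks}. Stern, Liu and Balasubramanian~\cite{slb} proposed a general account for linear networks with weak inputs. They argued that training lowers the bottom eigenvalues of the physical Hessian and turns the corresponding eigenvectors toward the task, so that the susceptibility grows and the response dimension falls. Their argument treats one learning step in first-order perturbation theory with the error held fixed, and for resistor and spring networks it averages over random architectures. It gives the direction in which the spectrum moves, but not where it ends or how many modes take part.

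Later work related the physical Hessian of a trained network to the Hessian of its cost~\cite{become,imprints}. Reference~\cite{become} anticipates that one task produces one soft mode separated by a gap, and its single-mode formulas assume this gap. Rigorous results on the learning rules include local convergence~\cite{local} and conserved functions of the weights~\cite{mass,dangol}. To our knowledge, none of this work establishes the gap or determines the trained spectrum.

The gap is not forced by the task. A large response to a weak input requires one small eigenvalue, but it can equally be obtained by softening many modes, or the whole network. We will see that some initial conditions do exactly that. Low dimensionality must therefore come from the dynamics, and in general it can hold only for typical initial conditions.

In this paper we prove that it does hold, for every graph and every spring geometry. The reason is that learning trajectories are the streamlines of an incompressible flow in the space of weights. This flow stagnates wherever two modes are soft at once, and an incompressible flow cannot carry a finite volume into its stagnation points. From this we obtain the trained spectrum, susceptibility and dimension to leading order in the input amplitude. For networks whose elements can break, we also count the soft modes created by several tasks, a question left open in Ref.~\cite{slb}.

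Section~\ref{sec:setup} defines the networks and the learning rule. Section~\ref{sec:one} derives the Liouville theorem and its consequences for one task, and Sec.~\ref{sec:many} treats several tasks. The longer proofs are in the appendices.

\section{Learning with weak inputs}
\label{sec:setup}

Consider a network with physical degrees of freedom $x\in\mathbb R^N$, $N\ge2$, and $M$ elements with adjustable weights $w_i$. Its energy or dissipated power is $\frac12x^THx$, with
\begin{equation}
H(w)=\sum_{i=1}^M w_i\,b_ib_i^T .
\label{eq:H}
\end{equation}
In a resistor or flow network, $b_i\cdot x$ is the drop across edge $i$ and $w_i$ is its conductance. In an unstressed spring network in any dimension, $b_i\cdot x$ is the extension of spring $i$ and $w_i$ is its stiffness. Grounded or pinned coordinates are omitted from $x$. We assume only that the $b_i$ are nonzero and span $\mathbb R^N$. We write $G=H^{-1}$, and $\lambda_1\le\dots\le\lambda_N$ for the eigenvalues of $H$.

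Task $r=1,\dots,n_T$ applies a force $\ep f_r$ and asks that the readout $a_r\cdot x$ equal $B_r$. The weak-input limit is $\ep\to0$ with everything else fixed. The response and the error of task $r$ are
\begin{equation}
\varphi_r=a_r^TGf_r,\qquad e_r=B_r-\ep\varphi_r .
\end{equation}
For small nudges and slow learning, Equilibrium Propagation is gradient descent on the cost $\frac12|e|^2$~\cite{ep}. Absorbing $\ep$ and the learning rate into the time $\tau$ gives
\begin{equation}
\frac{dw_i}{d\tau}=\sum_r e_r\frac{\partial\varphi_r}{\partial w_i}
=-\sum_r e_r\,(b_i^TGa_r)(b_i^TGf_r).
\label{eq:rule}
\end{equation}
This is the rule of Ref.~\cite{slb} with the full error retained. We make no further approximation to it.

We must also say what happens when a weight reaches zero, and we consider two cases. In a \emph{signed} network, Eq.~(\ref{eq:rule}) is applied without constraint, as in the analysis of Ref.~\cite{slb}, starting from any positive definite $H$. In a \emph{passive} network the initial weights are positive, and an element whose weight reaches zero breaks and is removed for good. ``Almost every'' refers to Lebesgue measure on the initial weights.

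Following Ref.~\cite{slb}, we measure the susceptibility and the dimension of the response by
\begin{equation}
\bar g=\Big(\sum_n\lambda_n^{-2}\Big)^{1/2},\qquad
D=\frac{(\sum_n\lambda_n^{-2})^2}{\sum_n\lambda_n^{-4}} .
\end{equation}
Our $D$ is three times the $D_{\rm eff}$ defined there, so that $1\le D\le N$. The alignment of a unit vector $v$ with a task is $\rho=(a\cdot v)(f\cdot v)$.

\section{Networks trained for one task have one soft mode}
\label{sec:one}

\subsection{Learning trajectories preserve volume}

For a symmetric matrix $Q$, define
\begin{equation}
\Phi=\tr(QG),\qquad T=\det H,\qquad Z=T^2\,\nabla_w\Phi .
\end{equation}
Any linear combination of responses has the form $\Phi$. The field $Z$ has the same streamlines as $\nabla\Phi$, but it has no singularities.

\begin{lemma}[Liouville theorem]
\label{lem:liouville}
$Z$ is a polynomial vector field, and $Z_i$ does not depend on $w_i$. Hence $\nabla\cdot Z=0$, and gradient ascent on $\Phi$ preserves the measure $(\det H)^2\,dw$.
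\end{lemma}

\begin{proof}
Since $\partial G/\partial w_i=-Gb_ib_i^TG$, the adjugate $\adj H=TG$ gives
\begin{equation}
Z_i=-[(\adj H)b_i]^T\,Q\,[(\adj H)b_i],
\label{eq:Z}
\end{equation}
which is a polynomial. Increasing $w_i$ by $\delta$ multiplies $T$ by $1+\delta\,b_i^TGb_i$. By the Sherman--Morrison formula it divides $Gb_i$ by the same factor. Thus $(\adj H)b_i=TGb_i$ is unchanged.
\end{proof}

The dependence of a response on a single element used here is classical~\cite{bode}, and Ref.~\cite{dangol} uses it to classify conserved functions. We need its consequence for volumes.

Parametrize the orbits of $Z$ by $s$, so that $dw/ds=Z$. Because $\Phi$ is homogeneous of degree $-1$ in $w$,
\begin{equation}
\frac{d\Phi}{ds}=\frac{|Z|^2}{T^2},\qquad
\frac{d|w|^2}{ds}=2\,w\cdot Z=-2T^2\Phi .
\label{eq:mono}
\end{equation}
The second identity is the analogue, for force inputs, of the conservation law of Ref.~\cite{mass}.

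An incompressible flow with an increasing function can neither circulate nor come to rest in a bounded region. The next lemma makes this precise. It is a form of Poincar\'e's recurrence argument, and volume preservation is used in a similar spirit to show that gravitational collisions are improbable~\cite{saari}.

\begin{lemma}
\label{lem:exit}
Let $\Omega$ be an open set of weights on which $H$ is positive definite, and suppose $Z\not\equiv0$. For almost every starting point in $\Omega$, $Z$ vanishes nowhere on the orbit, and if the orbit is bounded while in $\Omega$, it reaches $\partial\Omega$ at finite $s$.

If $\Omega$ is the positive orthant, then almost surely only one weight vanishes at the exit point, and it does so with nonzero velocity. The starting points that exit through a given null subset of a face $\{w_i=0\}$ form a null set.

These statements also hold when some weights are frozen and $Z$ is restricted to the others.
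\end{lemma}

\begin{proof}
The zeros of a nonzero polynomial field form a null set, and by uniqueness of solutions no other orbit reaches them at finite $s$.

Let $A$ be the Borel set of points whose orbits stay in $\Omega\cap\{|w|\le R\}$ for all $s\ge0$, and let $\Theta$ advance $s$ by one. Then $\Theta(A)\subset A$, and by Lemma~\ref{lem:liouville} the two sets have the same finite volume. Hence
\begin{equation}
\int_A\arctan(\Phi\circ\Theta)=\int_{\Theta(A)}\arctan\Phi=\int_A\arctan\Phi .
\end{equation}
But $\Phi\circ\Theta>\Phi$ wherever $Z\ne0$, so $A$ is null. Taking all integers $R$ proves the first part, since a bounded orbit of a polynomial field can always be continued.

For the orthant, consider the smooth map that sends $(s,y)$, with $y_i=0$, to the point reached by flowing backward from $y$ for a time $s$. Since the flow preserves volume, its Jacobian has magnitude $|Z_i(y)|$. A smooth map between spaces of equal dimension takes null sets to null sets. This proves the statement about null subsets of a face, and it excludes exits at which two weights vanish. By Sard's theorem the image of $\{Z_i(y)=0\}$ is also null.

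Freezing weights changes none of this, because each term $\partial Z_i/\partial w_i$ of the divergence vanishes separately.
\end{proof}

\subsection{The Hessian after training}

Take one task with $B>0$, and set $Q=\frac12(af^T+fa^T)$, so that $\Phi=\varphi$. Equation~(\ref{eq:rule}) gives
\begin{equation}
\frac{dw}{d\tau}=\frac{e}{T^2}\,Z,\qquad
\frac{de}{d\tau}=-\ep|\nabla\varphi|^2e .
\label{eq:single}
\end{equation}
The error keeps its sign. If $\ep\varphi<B$ initially, training follows the forward orbit of $Z$ and stops where $\varphi=B/\ep$. In a passive network it follows, after each removal, the field $Z$ of the surviving elements. We call this curve, continued as far as $H$ stays positive definite, the \emph{learning path}. It depends on neither $\ep$ nor $B$.

\begin{result}
\label{res:one}
Take any signed or passive network and any single task. For almost every choice of initial weights, one of the following holds.

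(i) $\varphi\le0$ along the whole learning path, and the task is not learned for any $\ep$.

(ii) $\varphi$ becomes positive, which is always the case if it is positive initially. The path then ends at a Hessian $H_*$ whose kernel is spanned by a single unit vector $v$, with $\rho=(a\cdot v)(f\cdot v)>0$. For every $\ep$ with $\ep\varphi(0)<B$, the error decays exponentially and the weights converge. As $\ep\to0$, the trained network satisfies
\begin{equation}
\begin{aligned}
H&=H_*+O(\ep),\qquad \lambda_1=\frac{\ep\rho}{B}+O(\ep^2),\\
G&=\frac{B}{\ep\rho}\,vv^T+O(1).
\end{aligned}
\label{eq:main}
\end{equation}
In particular, $\lambda_2,\dots,\lambda_N$ have positive limits.
\end{result}

\begin{proof}
We first locate the end of the path. If $Z\equiv0$, then $\varphi\equiv0$ by Eq.~(\ref{eq:mono}), and we are in case (i). The same equation shows that $|w|$ cannot grow once $\varphi\ge0$, so an unbounded orbit also belongs to case (i). Otherwise Lemma~\ref{lem:exit} applies. For a signed network, we take $\Omega$ to be the set where $H$ is positive definite, and the orbit ends at a point with $T=0$ and $Z\ne0$. For a passive network the orbit reaches one face of the orthant. If $T>0$ there, we remove the element and repeat the argument for the smaller network. By Lemma~\ref{lem:exit}, the exceptional set of the smaller network is almost surely avoided. After finitely many repetitions we are either in case (i), or at a point $w_*=w(s_*)$ where $H_*$ is positive semidefinite, $T=0$ and $Z\ne0$.

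Next we examine $w_*$. If the kernel of $H_*$ had dimension two or more, $\adj H_*$ would vanish, and so would $Z$. The kernel is therefore a line, and $\adj H_*=P\,vv^T$, where $P>0$ is the product of the nonzero eigenvalues. With $\rho=v^TQv$, Eq.~(\ref{eq:Z}) gives $Z_i=-P^2\rho\,(b_i\cdot v)^2$, so $\rho\ne0$. The eigenvalue $\lambda_1$ is simple near $w_*$, and at $s_*$
\begin{equation}
\frac{d\lambda_1}{ds}=\sum_iZ_i(b_i\cdot v)^2=-P^2\rho\sum_i(b_i\cdot v)^4\ne0 .
\label{eq:transverse}
\end{equation}
Since $\lambda_1$ reaches zero from above, $\rho>0$.

Finally we locate the trained network. Near $s_*$, both $H$ and its lowest eigenvector $v_1$ are smooth in $s$, and
\begin{equation}
G=\frac{v_1v_1^T}{\lambda_1}+O(1),\qquad
\varphi=\frac{v_1^TQv_1}{\lambda_1}+O(1).
\label{eq:pole}
\end{equation}
So $\varphi$ increases continuously to $+\infty$ along the path, and equals $B/\ep$ at a unique $s_\ep<s_*$. On the compact part of the path up to $s_\ep$, $|\nabla\varphi|$ is bounded below. Equation~(\ref{eq:single}) then gives exponential decay of the error and convergence to $w(s_\ep)$. As $\ep\to0$ we have $s_\ep\to s_*$, and Eq.~(\ref{eq:pole}) gives $\lambda_1=O(\ep)$. By Eq.~(\ref{eq:transverse}), $s_*-s_\ep=O(\ep)$, so $H=H_*+O(\ep)$ and $v_1=v+O(\ep)$. Substituting these and $\varphi=B/\ep$ in Eq.~(\ref{eq:pole}) yields Eq.~(\ref{eq:main}).
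\end{proof}

\subsection{Susceptibility, dimension and alignment}

The three effects proposed in Ref.~\cite{slb} now follow, together with their sizes. Let $\lambda_n^*$ be the eigenvalues of $H_*$. Then
\begin{align}
\bar g&=\frac{B}{\ep\rho}+O(1),\\
D&=1+2\Big(\frac{\ep\rho}{B}\Big)^2\sum_{n\ge2}(\lambda^*_n)^{-2}+O(\ep^3),\\
\ep Gf&=\frac{B}{a\cdot v}\,v+O(\ep).
\end{align}
The susceptibility diverges, the dimension tends to its least possible value, and the learned response is the soft mode. Any force that is not orthogonal to $v$ produces a response within an angle $O(\ep)$ of the same line. The ratio $\lambda_2/\lambda_1$ is of order $1/\ep$, which is the gap assumed in Ref.~\cite{become}.

In a passive network we also learn what the soft mode is. Exactly one surviving element has a weight that vanishes at $w_*$, and $v$ is the unique motion that strains none of the others. A trained spring network is thus a mechanism restrained by one weak spring. In a flow network, the weak edge is the only surviving link between the ground and a connected set of nodes $U$, and $v$ is uniform on $U$ and zero elsewhere. This produces sectors of uniform pressure like those observed in Ref.~\cite{rocks}. For example, let current enter at one node and the pressure be read at another, joined to it by a path that avoids the ground. Then $\varphi>0$ initially, so case (ii) applies. Both nodes end up in $U$, and $\lambda_1=\ep/(B|U|)+O(\ep^2)$.

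The words ``almost every'' cannot be dropped. Take $N$ equal resistors in series, grounded at one end, with input and readout at the other. Then $\varphi=\sum_i1/w_i$, and the weights remain equal during training. The task is learned by rescaling $H$, which softens all $N$ modes and changes neither $D$ nor any eigenvector.

Near-exceptions are also rare. Suppose the initial weights of a signed network have a bounded density, supported in a compact set on which $H$ is positive definite and $0<\varphi<B/\ep$. Appendix~\ref{app:prob} shows that after training
\begin{equation}
\lambda_1\le\frac{\ep|a||f|}{B},\qquad
\mathrm{Prob}(\lambda_2\le\delta)\le C\delta^2
\label{eq:prob}
\end{equation}
for all $\delta>0$, with $C$ independent of $\ep$ and $\delta$.

\subsection{Fully connected node networks}

Reference~\cite{slb} also studies networks in which every entry of $H$ is trained directly. For one task the rule is
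\begin{equation}
\frac{dH}{d\tau}=-e\,GQG .
\label{eq:full}
\end{equation}
An off-diagonal weight now changes $H$ by a matrix of rank two, so Lemma~\ref{lem:liouville} does not apply. A different argument gives a stronger conclusion, with no exceptional initial conditions.

\begin{result}
\label{res:full}
Let $\mu=\frac12(|a||f|+a\cdot f)$, the largest alignment that any unit vector can have, and suppose $\mu>0$. Under Eq.~(\ref{eq:full}), case (ii) of Result~\ref{res:one} holds for every positive definite initial Hessian. Moreover,
\begin{equation}
\rho\ge\mu\,\big[\lambda_1(0)/\lambda_N(0)\big]^3 .
\label{eq:align}
\end{equation}
\end{result}

The proof, in Appendix~\ref{app:full}, shows that the sums $\lambda_1^3+\dots+\lambda_k^3$ are concave along the learning path. The bound~(\ref{eq:align}) depends on the initial condition number but not on $N$. By comparison, a random direction has alignment of order $|a||f|/N$.

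\section{Training passive networks for several tasks}
\label{sec:many}

The weak-response approximation of Ref.~\cite{slb} replaces each $e_r$ by $B_r$. This is gradient ascent on $\Phi$ with $Q=\frac12\sum_rB_r(a_rf_r^T+f_ra_r^T)$. The first two steps in the proof of Result~\ref{res:one} used only the symmetry of $Q$. So in this approximation, if $\Phi$ becomes positive, the path almost surely ends with one zero mode, however many tasks there are. Further modes can appear only because the errors change once the first has formed. In passive networks we can follow this process.

Call a surviving element $j$ a \emph{bridge} if the vectors $b_i$ of the other survivors do not span $\mathbb R^N$. Its \emph{mechanism} is the unique $u_j$ with $b_j\cdot u_j=1$ and $b_i\cdot u_j=0$ for all other survivors. Its \emph{signature} $\psi_j\in\mathbb R^{n_T}$ has components $(a_r\cdot u_j)(f_r\cdot u_j)$. A bridge keeps its mechanism when non-bridge elements are removed, and only finitely many signatures can occur in a given network. The survivors that are not bridges form the \emph{core}, with weights $c$.

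From $Hu_j=w_jb_j$ we get $\partial G/\partial w_j=-u_ju_j^T/w_j^2$. Therefore
\begin{equation}
G=\sum_{j}\frac{u_ju_j^T}{w_j}+\tilde G(c),
\label{eq:split}
\end{equation}
where the sum runs over bridges and $\tilde G$ depends only on the core. Define $\tilde\varphi_r=a_r^T\tilde Gf_r$, $q_j=w_j^3/3$ and $\gamma_j=\ep/w_j$. The learning rule becomes, exactly,
\begin{gather}
\frac{dq_j}{d\tau}=-\psi_j\cdot e,\qquad
\frac{dc}{d\tau}=\sum_re_r\nabla\tilde\varphi_r(c),
\label{eq:qc}\\
e=B-\sum_j\gamma_j\psi_j-\ep\tilde\varphi(c).
\label{eq:err}
\end{gather}

As $\ep\to0$, a bridge contributes to Eq.~(\ref{eq:err}) only if its weight is nearly zero. This suggests the following \emph{limit dynamics}. Call a bridge \emph{active} when $q_j=0$; an active bridge is kept, as it stands for a weight of order $\ep$. Retain Eq.~(\ref{eq:qc}) and the removal of core elements, but replace Eq.~(\ref{eq:err}) by
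\begin{equation}
e=B-\sum_{j\ \rm active}\gamma_j\psi_j,\qquad
\gamma_j\ge0\ \text{minimizing}\ |e|,
\label{eq:nnls}
\end{equation}
with $\gamma_j=0$ for inactive bridges. The error then stays constant until another bridge becomes active, when it jumps. We call these jumps and the removals \emph{events}.

For a fixed set of bridges, Eq.~(\ref{eq:nnls}) with the equation for $q_j$ is a version of the inverse scale space flow~\cite{burger}. Such flows are known to describe stepwise learning in diagonal linear networks and mirror flows~\cite{berthier,pesme,mirror}. Here the bridges are not given in advance. They are created by the nonconvex dynamics of the core, which we control with Lemma~\ref{lem:exit}.

\begin{result}
\label{res:many}
Take any passive network and any $n_T$ tasks, with $B$ outside a finite union of hyperplanes determined by the $b_i$, $a_r$ and $f_r$. For almost every choice of initial weights, the limit dynamics exists for all $\tau\ge0$ and has finitely many events. At each $\tau>0$ that is not an event time:

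(a) The weights and errors of the exact dynamics converge to those of the limit dynamics as $\ep\to0$.

(b) The number $k$ of active bridges is at most $n_T$, and
\begin{equation}
\ep G\to X=\sum_{j\ \rm active}\gamma_j\,u_ju_j^T,\qquad \mathrm{rank}\,X=k .
\label{eq:X}
\end{equation}
Exactly $k$ eigenvalues of $H$ are of order $\ep$, and the others have positive limits.

(c) If the limiting error is zero, then $k=n_T$. For small $\ep$ the exact training then converges to a solution of all the tasks, and the fully trained network also obeys (b), with the same $X$.
\end{result}

The proof is in Appendix~\ref{app:many}. When $k\ge1$, Eq.~(\ref{eq:X}) gives
\begin{equation}
\ep\bar g\to(\tr X^2)^{1/2},\qquad
D\to\frac{(\tr X^2)^2}{\tr X^4}\le n_T .
\end{equation}
Success in this limit thus takes exactly one soft mode per task, and in particular requires $n_T\le N$. For a tree or an isostatic frame, where every element is a bridge, it occurs precisely when $B$ is a nonnegative combination of the signatures.

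This count is again a property of the dynamics. In a flow network, $k$ sectors can be joined to each other and to the ground by $k(k+1)/2$ weak edges, and so could satisfy that many tasks with only $k$ soft modes. Learning with irreversible breaking almost never finds such solutions in this limit. Note that we count eigenvalues that scale with $\ep$. The simulations of Ref.~\cite{slb} count inverse eigenvalues that rise by at least $10\%$, which can include others.

\section{Discussion}

The softening, alignment and loss of dimension described in Ref.~\cite{slb} hold for the complete learning dynamics, in a sharper form and without averaging over architectures. For one task, almost every successful trajectory of a resistor, flow or spring network produces a single soft mode. The mechanism is geometric. Networks with two zero modes are stagnation points of an incompressible flow, and the flow avoids them. This makes the soft mode a reliable record of training: for weak inputs, the response to almost any force reveals the shape of the response that was learned.

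The results have limits. The limit $\ep\to0$ is taken at fixed network size, and apart from Eq.~(\ref{eq:align}) we do not control how the constants depend on $N$. We assume that all elements are trainable and that the rule acts directly on conductances or stiffnesses. We do not treat elements that regrow after reaching zero. Trajectories then merge, and the volume argument fails. Result~\ref{res:one} still describes almost every trajectory on which no regrowth takes place, but the count in Result~\ref{res:many} may well change. That result also concerns only finite $\tau$, unless the limiting error reaches zero.

It would be interesting to count the soft modes of signed and fully connected networks trained for many tasks. There the soft mode can rotate continuously, so one mode may be able to serve several tasks.

\appendix

\section{Probability of a second soft mode}
\label{app:prob}

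The first bound in Eq.~(\ref{eq:prob}) follows from $B/\ep=a^TGf\le|a||f|/\lambda_1$.

For the second, let $K$ be the compact support of the initial density, and let $R=\max_K|w|$. By Result~\ref{res:one} and Eq.~(\ref{eq:mono}), almost every trajectory ends on the surface $S$ where $\varphi=B/\ep$, $H$ is positive definite and $|w|\le R$. Since $w\cdot\nabla\varphi=-\varphi\ne0$, this surface is smooth and $Z$ is normal to it. It lies in the zero set of $a^T(\adj H)f-(B/\ep)\det H$, a nonzero polynomial of degree $N$. Almost every line meets this set at most $N$ times. By the Crofton formula~\cite{santalo}, the area of $S$ is therefore bounded independently of $\ep$.

Because $Z$ preserves volume, the points of $K$ whose orbits end in an area element $dA$ of $S$ have volume at most $s_K|Z|\,dA$. Here $s_K$ bounds the time $s$ that an orbit spends in $K$. By Eq.~(\ref{eq:mono}) we may take $s_K=\max_K\varphi/\min_K(|Z|^2/T^2)$, which is finite and independent of $\ep$.

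At a point of $S$ with $\lambda_2\le\delta$, the norm $\|\adj H\|=\lambda_2\cdots\lambda_N$ is at most a constant times $\delta$. By Eq.~(\ref{eq:Z}), $|Z|$ is at most a constant times $\delta^2$. Integrating over this part of $S$ and multiplying by the bound on the density proves Eq.~(\ref{eq:prob}).

\section{Eigensystem dynamics in fully connected networks}
\label{app:full}

Here we prove Result~\ref{res:full}. In this appendix we set $ds=e\,d\tau$ and use primes for $d/ds$. The learning path solves $H'=-GQG$, and along it $\varphi'=\tr[(GQG)^2]>0$. Let $[0,s_*)$ be its maximal interval of positive definiteness. The eigenvalues of $Q$ are $\mu$, $\frac12(a\cdot f-|a||f|)\le0$, and zeros, so $Q$ has exactly one positive eigenvalue.

\emph{The path ends at finite $s$.} Let $z$ be a unit vector with $Qz=\mu z$. Since $z^TGz\ge1/(z^THz)\ge1/|Hz|$,
\begin{equation}
(|Hz|^2)'=-2\mu\,z^TGz\le-2\mu/|Hz| .
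\end{equation}
Hence $(|Hz|^3)'\le-3\mu$, and
\begin{equation}
s_*\le\lambda_N(0)^3/(3\mu).
\label{eq:life}
\end{equation}

\emph{Concavity.} $H(s)$ is symmetric and real analytic. By Rellich's theorem~\cite{kato}, it has analytic eigenvalues and orthonormal analytic eigenvectors, whose ordering changes only at isolated points. Between these points label them in increasing order. Write $Q_{mn}=v_m^TQv_n$, $\rho_n=Q_{nn}$ and $\omega_{mn}=v_m\cdot v_n'=-\omega_{nm}$. Differentiating $v_m^THv_n=\lambda_n\delta_{mn}$ gives
\begin{align}
(\lambda_n^3)'&=-3\rho_n,\label{eq:cube}\\
Q_{mn}&=\lambda_m\lambda_n(\lambda_m-\lambda_n)\,\omega_{mn}\quad(m\ne n),\label{eq:omega}
\end{align}
and therefore
\begin{equation}
\rho_n'=2\sum_m\lambda_m\lambda_n(\lambda_m-\lambda_n)\,\omega_{mn}^2 .
\label{eq:rho}
\end{equation}
These are the continuous-time forms of the one-step formulas of Ref.~\cite{slb}, which we now integrate.

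In the sum of Eq.~(\ref{eq:rho}) over $n\le k$, the terms with $m\le k$ cancel in pairs and the rest are nonnegative. So $\rho_1+\dots+\rho_k$ is nondecreasing between reorderings. The function $\lambda_1^3+\dots+\lambda_k^3$ is a minimum of finitely many smooth functions, so at a reordering its slope can only drop. It is thus concave on $[0,s_*)$. Each sum $\rho_1+\dots+\rho_k$ is monotone and bounded, so each $\rho_n$ has a limit $\rho_n^*$ at $s_*$.

\emph{Alignment.} By Eq.~(\ref{eq:cube}), all eigenvalues have finite limits at $s_*$. The limit of $\lambda_1$ is zero, since otherwise the solution could be continued. Concavity of $\lambda_1^3$ gives
\begin{equation}
\lambda_1(s)^3\ge\lambda_1(0)^3\Big(1-\frac{s}{s_*}\Big),\qquad
\rho_1^*\ge\frac{\lambda_1(0)^3}{3s_*}.
\label{eq:concave}
\end{equation}
The first bound makes $1/\lambda_1$ integrable. Since $(H^2)'=-(QG+GQ)$, the Hessian converges to some $H_*$.

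\emph{The zero mode is unique.} Suppose $\lambda_2\to0$ as well. Then $\lambda_n^3=[3\rho_n^*+o(1)](s_*-s)$ for $n=1,2$, and $\lambda_2\ge\lambda_1$ forces $\rho_2^*\ge\rho_1^*>0$. As $Q$ has only one positive eigenvalue, its restriction to the span of $v_1$ and $v_2$ is not positive definite. So near $s_*$ we have $Q_{12}^2\ge\rho_1\rho_2$, which is bounded away from zero. Equations~(\ref{eq:omega}) and~(\ref{eq:rho}) give
\begin{equation}
\rho_1'\ge\frac{2Q_{12}^2}{\lambda_1\lambda_2(\lambda_2-\lambda_1)}
\ge\frac{2Q_{12}^2}{\lambda_2^3}\ge\frac{\text{const}}{s_*-s}
\end{equation}
with a positive constant. This is not integrable, which contradicts $\rho_1\le\mu$. The kernel of $H_*$ is therefore a line, with $\rho=\rho_1^*$. Equations~(\ref{eq:life}) and~(\ref{eq:concave}) now give Eq.~(\ref{eq:align}).

Finally, the path is also an orbit of the polynomial field $-(\adj H)Q(\adj H)$. At $H_*$ this field equals $-P^2\rho\,vv^T$, so it lowers $\lambda_1$ at a nonzero rate. The last step in the proof of Result~\ref{res:one} then applies unchanged.

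\section{The weak-input limit for several tasks}
\label{app:many}

Here we prove Result~\ref{res:many}. Primes denote $d/d\tau$, a superscript $\ep$ marks the exact dynamics, and unmarked quantities belong to the limit dynamics. Let $p(\tau)=\int_0^\tau e$. If element $j$ becomes a bridge at time $t_j$, with $t_j=0$ for initial bridges, then afterwards
\begin{equation}
q_j=h_j-\psi_j\cdot p,\qquad
h_j=\tfrac13w_j(t_j)^3+\psi_j\cdot p(t_j).
\label{eq:offset}
\end{equation}
The same relations hold for the exact dynamics.

\subsection{Existence of the limit dynamics}

\emph{The error.} The minimizer in Eq.~(\ref{eq:nnls}) is characterized by $\psi_j\cdot e\le0$ for all active $j$, with equality when $\gamma_j>0$. So no $q_j$ becomes negative, and the bridges with $\gamma_j>0$ stay active. The same $e$ remains optimal until an inactive bridge reaches $q_j=0$. That bridge has $\psi_j\cdot e>0$, so $|e|$ then drops strictly. Only finitely many sets of signatures can occur, so there are finitely many jumps. Between removals, $e(\tau)$ is determined by the bridges alone and does not depend on the core.

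\emph{The core.} Fix such a function $e(\tau)$, and suppose that the core weights have a probability density at some starting time. While $e$ is constant, $c'=\nabla\tilde\Phi$ with $\tilde\Phi=e\cdot\tilde\varphi$. By Eq.~(\ref{eq:split}), $\tilde\Phi$ is homogeneous of degree $-1$, so $(|c|^2)'=-2\tilde\Phi$. Since $\tilde\Phi$ is nondecreasing, $c$ is bounded on bounded time intervals.

The core moves along the field $Z$ of Lemma~\ref{lem:exit}, with $\Phi=e\cdot\varphi$ and the bridge weights frozen at any positive values. If that field vanishes identically, the core does not move. Otherwise, a solution that cannot be continued in the open orthant beyond some finite time has traced a whole bounded orbit there. By the lemma, it almost surely ends with exactly one weight crossing zero at nonzero velocity. That element is not a bridge, so $T>0$ and $\nabla\tilde\Phi$ is smooth at the exit point.

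The flow from one jump time to the next is a diffeomorphism between open sets, so the argument can be repeated on each interval of constant $e$. Exits exactly at a jump time come from the smooth image of a face, which is null. Also, the starting point is a smooth function of the exit time and the remaining coordinates of the exit point. It follows that these exit data have a joint density.

\emph{Induction on removals.} Give the initial weights a positive density. Let the \emph{record} consist of the removal times so far and the birth weights $w_j(t_j)$ of the bridges so far. We claim that, for each sequence of removed elements, the record and the core weights just after the latest removal have a joint density. This is true at $\tau=0$. The record determines $e(\tau)$ until the next removal, and conditionally on the record the core has a density. The preceding paragraphs then show that the next removal, if there is one, is transversal, and that the claim holds after it. There are fewer than $M$ removals, so the limit dynamics almost surely exists for all time.

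\subsection{Counting active bridges}

In Eq.~(\ref{eq:offset}), $p(t_j)$ depends only on the removal times and on the birth weights of older bridges. By Fubini's theorem, the $h_j$ therefore have a joint density.

For each linearly dependent set of signatures, fix one nontrivial relation $\sum_j\kappa_j\psi_j=0$. Almost surely, for all these finitely many relations,
\begin{equation}
\sum_j\kappa_jq_j=\sum_j\kappa_jh_j\ne0 .
\label{eq:generic}
\end{equation}
The bridges of a dependent set are thus never all active together. The active signatures are linearly independent, so $k\le n_T$ and $\gamma$ is unique.

At a time that is not an event, an active $q_j$ is locally linear in $\tau$ and has a minimum, so $\psi_j\cdot e=0$. Then $B-e$ is the orthogonal projection of $B$ onto the span of the active signatures, and each active $\gamma_j$ is a nonzero linear functional of $B$. We exclude the kernels of all functionals that can arise in this way. We also exclude a hyperplane containing each span of fewer than $n_T$ signatures. For the remaining $B$, all active $\gamma_j$ are positive, and $e=0$ requires $k=n_T$.

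\subsection{Convergence of the weights}

Fix initial weights with the properties above and a finite time horizon. The cost never increases, so $|e^\ep|\le|B|+1$ for small $\ep$, and $p^\ep$ is uniformly Lipschitz.

We proceed by induction on removals. Suppose the exact dynamics has made the same removals as the limit so far, with removal times, weights and $p^\ep$ converging. Then $h_j^\ep\to h_j$. Continue both systems with the current survivors until slightly after the next limiting removal, letting that weight become slightly negative. If there is no further removal, continue to the horizon. Choose a compact neighborhood of the limiting core path on which $\tilde G$ is smooth, and consider times before $c^\ep$ leaves it.

First we bound $\gamma^\ep$. By Eq.~(\ref{eq:generic}), there is a $\delta>0$ such that, for small $\ep$, the bridges with $q_j^\ep\le\delta$ always have independent signatures. The other bridges have $\gamma_j^\ep=O(\ep)$. The sum $\sum_j\gamma_j^\ep\psi_j=B-e^\ep-\ep\tilde\varphi$ is bounded, so every $\gamma_j^\ep$ is uniformly bounded. In particular, no bridge breaks.

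Next let $d=p^\ep-p$. Equation~(\ref{eq:offset}) gives $\psi_j\cdot d=(h_j^\ep-h_j)-(q_j^\ep-q_j)$. From Eqs.~(\ref{eq:err}) and~(\ref{eq:nnls}),
\begin{equation}
\begin{aligned}
\tfrac12(|d|^2)'&=\sum_j(\gamma_j^\ep-\gamma_j)(q_j^\ep-q_j)+o(1)\\
&\le\sum_j\gamma_j^\ep q_j^\ep+o(1)
=\frac\ep3\sum_j(w_j^\ep)^2+o(1).
\end{aligned}
\end{equation}
The inequality uses $\gamma_jq_j=0$ and the nonnegativity of $\gamma_j$, $q_j$, $\gamma_j^\ep$ and $q_j^\ep$. The $w_j^\ep$ are bounded by Eq.~(\ref{eq:offset}). Hence $d\to0$ uniformly, and the bridge weights converge uniformly.

For the core, write $V_r=\nabla\tilde\varphi_r$. Then
\begin{equation}
(c^\ep-c)'=\sum_re_r^\ep\,[V_r(c^\ep)-V_r(c)]+\sum_rd_r'\,V_r(c).
\end{equation}
The integral of the last sum tends to zero uniformly, by integration by parts, since $V_r(c(\tau))$ is Lipschitz. Gr\"onwall's inequality gives $c^\ep\to c$ uniformly, so for small $\ep$ the core never leaves the chosen neighborhood. In the limit exactly one weight crosses zero, transversally. The exact dynamics therefore removes the same element, at a time converging to the limiting one. This completes the induction.

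\subsection{Convergence of the errors and the spectrum}

Homogeneity gives the exact identity
\begin{equation}
\frac\ep2(|w^\ep|^2)'=-e^\ep\cdot\ep\varphi=|e^\ep|^2-B\cdot e^\ep .
\end{equation}
Let $\tau>0$ not be an event time, and integrate over a short interval ending at $\tau$ on which $e$ is constant. Since $p^\ep\to p$, the mean of $|e^\ep|^2$ over this interval tends to $B\cdot e=|e|^2$. Because $|e^\ep|$ is nonincreasing, $\limsup|e^\ep(\tau)|\le|e|$.

On the other hand, Eq.~(\ref{eq:err}) places $B-e^\ep(\tau)$ within $O(\ep)$ of the cone generated by the active signatures. The point of this cone nearest to $B$ is unique and equals $B-e$. Hence $e^\ep(\tau)\to e$, which completes part (a). Independence of the active signatures then gives $\gamma^\ep\to\gamma$.

Equation~(\ref{eq:split}) now yields Eq.~(\ref{eq:X}). The $u_j$ are independent because $b_i\cdot u_j=\delta_{ij}$ among bridges, and the active $\gamma_j$ are positive, so $X$ has rank $k$. Thus $\lambda_n/\ep$ has a positive finite limit for $n\le k$. Setting $k$ bridge weights to zero lowers the rank of $H$ by exactly $k$, so the other eigenvalues have positive limits. This proves part (b).

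\subsection{The fully trained network}

Suppose $e=0$ at a time $\tau_1$ that is not an event. We have seen that $k=n_T$, so the active signatures form a basis. Consider times after $\tau_1$ during which each active $\gamma_j^\ep$, and each other surviving weight, is within a factor of two of its limiting value. The exact error obeys $(e^\ep)'=-\ep\Gamma e^\ep$, where $\Gamma_{rr'}=\nabla\varphi_r\cdot\nabla\varphi_{r'}$. Keeping only the derivatives with respect to active bridges gives the matrix inequality
\begin{equation}
\Gamma\ \ge\sum_{j\ \rm active}\frac{\psi_j\psi_j^T}{(w_j^\ep)^4}\ \ge\ \frac{\text{const}}{\ep^{4}}\,I
\end{equation}
with a positive constant. The error thus decays exponentially at a rate of at least order $\ep^{-3}$. Since $e^\ep(\tau_1)\to0$, the integral of $|e^\ep|$ over these times is $o(\ep^3)$.

By Eq.~(\ref{eq:qc}), every $q_j^\ep$ and every core weight changes by $o(\ep^3)$. The active $q_j^\ep$ are of order $\ep^3$, so all surviving weights change by a vanishing fraction. For small $\ep$ the factor-of-two bounds therefore hold forever, the weights converge to a solution, and $\gamma^\ep$ has the same limit as at $\tau_1$. This proves part (c).

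Lastly, suppose every element is a bridge. After the final jump $e$ is constant and no $q_j$ reaches zero from above, so $\psi_j\cdot e\le0$ for all $j$. Then $B-e$ is the point nearest to $B$ in the cone of all the signatures. This gives the criterion for trees and isostatic frames stated in Sec.~\ref{sec:many}.

\end{document}
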